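\documentclass{amsart}
\usepackage{amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\MSO}{\mathsf{MSO}}
\newcommand{\FTh}{\mathsf{FTh}}
\newcommand{\MTh}{\mathsf{MTh}}
\newcommand{\Th}{\mathsf{Th}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\rest}{\mathord{\upharpoonright}}

\begin{document}
\title{The Degrees of Monadic Theories of Infinite and Bi-infinite Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the possible degrees of unsolvability of the theories of
words. The results are the following.
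\begin{enumerate}[label=(\alph*)]
\item Up to recursive isomorphism, the monadic second order theories of
  recursive $\omega$-words are exactly the truth-table cylinders of the
  sets $A\oplus B$ with $A$ r.e.\ and $B$ r.e.\ in $A$. The same holds
  for first order theories and relative to any oracle.
\item We characterise the triples formed by the Turing degrees of an
  $\omega$-word, its first order theory, and its monadic theory.
\item The analogue of (b) for truth-table degrees is false.
\item The monadic theory of a recurrent non-periodic bi-infinite word is
  realised in precisely those Turing degrees that enumerate its factors.
\end{enumerate}
The first result is uniform and contains the $\Sigma_3$-completeness
theorem of Kuske, Liu, and Moskvina as a special case.
\end{abstract}
\maketitle

\section{Introduction}

By B\"uchi's theorem \cite{Buchi}, the monadic second order theory
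($\MSO$-theory) of $(\N,\le)$ is decidable. Its expansions by a unary
predicate, that is, the $\omega$-words, behave in many different ways.
Elgot and Rabin \cite{ElgotRabin} found natural words with a decidable
theory, while B\"uchi and Landweber \cite{BuchiLand} found a recursive
word with an undecidable one. The decidable case was characterised by
Semenov \cite{Semenov} and by Rabinovich and Thomas \cite{RabThomas}.
About the degrees involved, the following is known.

\begin{enumerate}
\item The $\MSO$-theory of an $\omega$-word $\alpha$ is truth-table
  reducible to the double jump $\alpha''$, see
  \cite{BuchiLand,Thomas78}. Rubtsov and Vyalyi \cite{RV} construct a
  word for which one can decide whether a regular language contains a
  prefix, but not whether it contains infinitely many.
\item Kuske, Liu, and Moskvina \cite[Theorem~4.6]{KLM} prove that it is
  $\Sigma_3$-complete to tell whether a recursive $\omega$-word has a
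  decidable $\MSO$-theory. From an index $e$ they compute a word whose
  theory is decidable iff the r.e.\ set $W_e$ is recursive. Their proof
  shows that this theory has the Turing degree of $W_e$.
\item For a recurrent non-periodic bi-infinite word, an enumeration $f$
  of its factors, and a degree $\mathbf a$ above $f$, they obtain an
  $\MSO$-equivalent word whose \emph{join with $f$} has degree
  $\mathbf a$ \cite[Theorem~5.8]{KLM}.
\end{enumerate}

The aim of this paper is to replace these bounds by exact descriptions.
A set is \emph{2-REA} \cite{JS} if it has the form $A\oplus B$, where
$A$ is r.e.\ and $B$ is r.e.\ in $A$. We answer the following questions.

\begin{enumerate}[label=(\alph*)]
\item Which sets are theories of recursive $\omega$-words?
  Section~\ref{sec:upper} shows that every such theory is truth-table
  equivalent to a 2-REA set. Section~\ref{sec:main} proves the converse,
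  which gives our main result, Theorem~\ref{thm:main}. It classifies
  these theories up to recursive isomorphism. The construction is
  uniform, so the $\Sigma_3$-completeness from \cite{KLM} follows, as do
  completeness results for $\Sigma_4$ and $\Sigma_5$.
\item How are the first order theory and the $\MSO$-theory of one word
  related? Theorem~\ref{thm:triples} shows that their Turing degrees are
  independent, except that the first lies below the second.
  Theorem~\ref{thm:no-tt} shows that this independence fails for
  truth-table degrees.
\item In which Turing degrees is the theory of a recurrent non-periodic
  bi-infinite word realised? Theorem~\ref{thm:spectrum} gives the
  complete answer, without a join with an enumeration of the factors.
\end{enumerate}

The main difficulty in (a) is that a sentence can see more than one
intends to code. If a word records the enumeration of a set, then its
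theory can also compare the times at which two numbers appear, and a
truth table need not be able to answer such questions. We hide this
information by building the word from a chain of idempotents, in which
the product of a sequence depends only on its minimum.

\section{Preliminaries}

\subsection{Words}

All words are over $\{0,1\}$. The positions of an \emph{$\omega$-word}
are the natural numbers, and those of a \emph{bi-infinite word} are the
integers. We identify sets, their characteristic functions, and
$\omega$-words, and write $X\rest n$ for the prefix of $X$ of length $n$.
The factor of $w$ from position $i$ to position $j$ is $w[i,j]$, and
$F(w)$ is the set of finite factors of $w$. A bi-infinite word is
\emph{recurrent} if each of its factors occurs arbitrarily far to the
left and arbitrarily far to the right.

\subsection{Logic}

A word is viewed as the structure $(D,\le,P)$, where $D$ is its set of
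positions and $P$ is the set of positions carrying $1$. For
$L\in\{\FO,\MSO\}$, the set of $L$-sentences true in $w$ is $\Th_L(w)$.
We also write $\FTh(w)$ and $\MTh(w)$ for these two theories. Words are
related by $\equiv_k$ (by $\equiv_k^\FO$) if they satisfy the same
$\MSO$-sentences ($\FO$-sentences) of quantifier rank at most $k$.

For an $L$-sentence $\psi$, let $\Fin(\psi)$ be an $L$-sentence stating
that only finitely many non-empty finite prefixes satisfy $\psi$.
We use the following known results.

\begin{thm}\label{thm:known}\hfill
\begin{enumerate}
\item The relations $\equiv_k$ and $\equiv_k^\FO$ are compatible with
  finite products and $\omega$-products of non-empty finite words. The
  number of $\equiv_k$-classes of finite words is finite and computable
  from $k$. If $p,q\ge2^k$, then $0^p\equiv_k^\FO0^q$. (See
  \cite{PerrinPin,RabThomas}.)
\item From an $\MSO$-sentence one can compute a deterministic Muller
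  automaton accepting the $\omega$-words that satisfy it
  \cite{Buchi,McN}. In particular, $uv^\omega\models\varphi$ is
  decidable from $u$, $v$, and $\varphi$.
\item Let $L\in\{\FO,\MSO\}$. From an $L$-sentence one can compute a
  Boolean combination of sentences $\Fin(\psi)$, with $\psi$ in $L$,
  that is equivalent to it on $\omega$-words (\cite{McN} for $\MSO$ and
  \cite{Thomas81} for $\FO$).
\item Recurrent bi-infinite words with the same factors have the same
  $\MSO$-theory \cite[Chapter~IX, Theorem~6.1]{PerrinPin}.
\end{enumerate}
\end{thm}

For effectivity in (3), note that equivalence on $\omega$-words is
decidable, so one can search for the Boolean combination.

We fix a computable function $N(k)\ge2^k$ that bounds the number of
$\equiv_k$-classes of finite words. In a monoid with at most $N$
elements, every $N!$-th power is idempotent. Hence, with $N=N(k)$,
\begin{equation}\label{eq:idem}
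  u^{s!}\equiv_k u^{N!}\equiv_k u^{N!}u^{N!}
  \qquad\text{for all finite words $u$ and all $s\ge N$.}
\end{equation}

\subsection{Recursion theoretic notions}

We follow \cite{Rogers,Soare}. The halting set is $K$, and $W_e^X$ is the
$e$-th set r.e.\ in $X$. A function is \emph{tt-computable in $Y$} if it
is computed with oracle $Y$ by a machine that halts on every input with
every oracle. For sets, this is truth-table reducibility $\le_{tt}$.

The \emph{truth-table cylinder} $Y^{tt}$ is the set of truth-table
conditions that $Y$ satisfies. Two sets are tt-equivalent iff their
cylinders are recursively isomorphic \cite[Chapter~8]{Rogers}. A
condition on $\Th_L(w)$ can be written as a single $L$-sentence, and
sentences can be padded. So $\Th_L(w)$ and its cylinder are one-one
equivalent, and therefore recursively isomorphic by Myhill's theorem.

\begin{defi}
A set is \emph{2-REA in $X$} if it has the form $X\oplus A\oplus B$,
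where $A$ is r.e.\ in $X$ and $B$ is r.e.\ in $X\oplus A$. A Turing
degree is \emph{2-REA in $\mathbf x$} if it contains a set that is 2-REA
in some (equivalently, any) $X\in\mathbf x$.
\end{defi}

For $X=\emptyset$ we omit the first summand and speak of 2-REA sets and
degrees.

\section{How complicated can the theory of an $\omega$-word be?}
\label{sec:upper}

The argument that bounds the theory by $\alpha''$ gives more if one
retains the intermediate set.

\begin{lem}\label{lem:upper}
Let $L\in\{\FO,\MSO\}$ and let $\alpha$ be an $\omega$-word. Then
$\Th_L(\alpha)$ is, uniformly in $\alpha$, tt-equivalent to a set that is
2-REA in $\alpha$.
\end{lem}

\begin{proof}
With $\psi$ ranging over $L$-sentences, set
\begin{align*}
 A&=\{(\psi,n)\mid\text{some finite prefix of $\alpha$ of length $>n$
      satisfies }\psi\},\\
 B&=\{\psi\mid\exists n\colon(\psi,n)\notin A\}
   =\{\psi\mid\alpha\models\Fin(\psi)\}.
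\end{align*}
Then $A$ is r.e.\ in $\alpha$, and $B$ is r.e.\ in $A$. Each of the
statements $\alpha(n)=1$, $(\psi,n)\in A$, and $\psi\in B$ translates
effectively into an $L$-sentence about $\alpha$. Hence
$\alpha\oplus A\oplus B\le_m\Th_L(\alpha)$. By
Theorem~\ref{thm:known}(3), $\Th_L(\alpha)\le_{tt}B$.
\end{proof}

\section{Which sets are theories of $\omega$-words?}\label{sec:main}

We now prove the converse of Lemma~\ref{lem:upper}. We approximate a
2-REA set by finite sets, assign an idempotent to each of them, and
concatenate these idempotents.

\subsection{Approximations}

The first lemma is an instance of the method of true stages, which goes
back to Dekker \cite{Dekker}; compare the good approximations of
Lachlan and Shore \cite{LS}. Part (c) is essential for us.

\begin{lem}\label{lem:approx}
Let $Y$ be 2-REA in $X$. There are numbers $h_s\le s$ and finite sets
$G_s$, computed from $X\rest(s+1)$ by an algorithm that halts on all
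strings, such that the following hold for $\mu_s=\min_{t\ge s}h_t$ and
$G_s^*=\bigcap_{t\ge s}G_t$.
\begin{enumerate}[label=(\alph*)]
\item For every $s$ there is $t\ge s$ with $h_t=\mu_s$ and $G_t=G_s^*$.
\item The numbers $\mu_s$ tend to infinity, and $\bigcup_sG_s^*=Y$.
\item The function $s\mapsto(\mu_s,G_s^*)$ is tt-computable in $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y=X\oplus A\oplus B$. Let $A_s$ be the set of numbers below $s$ that
are enumerated into $A$ within $s$ steps, using only $X\rest s$. The set
$Y$ is r.e.\ in $X\oplus A$. For a string $\sigma$, let $V(\sigma)$ be
the set of numbers below $|\sigma|$ that this enumeration produces within
$|\sigma|$ steps, using only $X\rest|\sigma|$ and using $\sigma$ in place
of $A$. Then $V(\sigma)$ grows when $\sigma$ is extended, and
$Y=\bigcup_nV(A\rest n)$. Define
\[
  h_s=\min\bigl((A_{s+1}\setminus A_s)\cup\{s\}\bigr),
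  \qquad G_s=V(A_s\rest h_s).
\]

Let $m=\min((A\setminus A_s)\cup\{s\})$. Then $h_t\ge m$ for all
$t\ge s$. Equality holds for $t=s$ if $m=s$, and otherwise for the $t$
with $m\in A_{t+1}\setminus A_t$. Thus $\mu_s=m$. In particular, $\mu_s$
tends to infinity and is determined by $X\rest s$ and $A\rest s$.

For $t\ge s$, the sets $A_t$ and $A$ agree below $\mu_s$. Hence
$A_t\rest h_t$ extends $A\rest\mu_s$, with equality when $h_t=\mu_s$. It
follows that $G_s^*=V(A\rest\mu_s)$, and that $G_t=G_s^*$ whenever
$t\ge s$ and $h_t=\mu_s$. This gives all three claims.
\end{proof}

For $Z,Z'\subseteq\N$, write $Z\prec Z'$ if $Z\ne Z'$ and the least
element of their symmetric difference lies in $Z'$. This lexicographic
order is linear and extends strict inclusion. Let $D_1,D_2,\dots$ list
the non-empty finite sets effectively and without repetition. Whether
$Z\prec D_j$ holds depends only on $Z\cap[0,\max D_j]$. Replacing a set
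by its cut in this order is a standard device \cite{Jockusch}.

\begin{lem}\label{lem:cut}
In the setting of Lemma~\ref{lem:approx}, let $J$ be the set of all $j$
such that $G_s\prec D_j$ for infinitely many $s$. Then $Y\le_{tt}J$.
\end{lem}

\begin{proof}
We claim that $j\in J$ iff $Y\prec D_j$. Let $j\in J$. Since
$G_s^*\subseteq G_s$, we have $G_s^*\prec D_j$ for infinitely many $s$.
For large $s$, the sets $G_s^*$ and $Y$ agree on $[0,\max D_j]$, so
$Y\prec D_j$. Conversely, Lemma~\ref{lem:approx} yields infinitely many
$t$ with $G_t\subseteq Y$, so $Y\prec D_j$ implies $j\in J$.

Now $Y\cap[0,n]$ is the $\prec$-greatest set $D\subseteq[0,n]$ with
$D\preceq Y$. By the claim, it is determined by the answers of $J$ for
the non-empty subsets of $[0,n]$.
\end{proof}

\subsection{A chain of idempotents}

A \emph{piece} is a word $10^g$ with $g\ge1$. Its \emph{colour} is the
greatest $j$ such that $j!$ divides $g$. As in \cite{ElgotRabin,KLM}, we
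use lengths that are divisible by large numbers. For $j\ge1$ and
$s\ge0$, let
\[
   a_j=10^{j!},\qquad b_{j,s}=10^{j!+(j+s+1)!}.
\]
Both pieces have colour $j$. An $\omega$-product of pieces determines its
pieces, and we say that the colour $j$ \emph{recurs} if infinitely many
of them have colour $j$. For fixed $j$, this is expressible in $\MSO$.
If all pieces of colour $j$ equal $a_j$, it is expressed by the
$\FO$-sentence saying that the factor $a_j1$ occurs infinitely often.

Let $s\ge N=N(k)$. From \eqref{eq:idem} and Theorem~\ref{thm:known}(1),
we obtain
\begin{equation}\label{eq:pieces}
\begin{aligned}
  b_{j,s}&\equiv_k b_{j,N}\quad\text{and}\quad b_{j,s}\equiv_k^\FO a_N
     &&\text{for all }j,\\
  a_j&\equiv_k b_{j,s}\equiv_k a_N&&\text{for }j\ge N.
\end{aligned}
\end{equation}

Fix a set $X$. The next definition has two versions. In the
\emph{visible} version we put $c_{j,s}=a_j$, and in the \emph{hidden}
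version we put $c_{j,s}=b_{j,s}$.

\begin{defi}\label{def:E}
Let $s\in\N$ and $Z\subseteq\N$. List those $j\in\{1,\dots,s\}$ with
$Z\prec D_j$ as $j_1,\dots,j_r$, in such a way that
$D_{j_1}\succ D_{j_2}\succ\dots\succ D_{j_r}$. Set
\[
  e_0=(a_{s+1+X(s)})^{s!},\qquad
  e_i=\bigl(e_{i-1}\,(c_{j_i,s})^{s!}\,e_{i-1}\bigr)^{s!}
  \quad(1\le i\le r),
\]
and let $E_s(Z)=e_r$.
\end{defi}

Nested idempotent powers of this kind are familiar from the theory of
free profinite semigroups, see \cite{ACCZ} for background. We need only
the following two properties.

\begin{lem}\label{lem:chain}
Let $N=N(k)$. In either version, the following hold.
\begin{enumerate}[label=(\alph*)]
\item If $s\ge N$, then $E_s(Z)\equiv_kE_N(Z)$.
\item If $Z\preceq Z'$, then
  $E_N(Z)E_N(Z')\equiv_kE_N(Z)\equiv_kE_N(Z')E_N(Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the words $e_i$ for some $s\ge N$. By \eqref{eq:idem}, each is
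idempotent modulo $\equiv_k$. For $h\le i$, the word $e_i$ begins and
ends with $e_h$. Therefore
\begin{equation}\label{eq:absorb}
   e_he_i\equiv_ke_i\equiv_ke_ie_h\qquad\text{for }h\le i.
\end{equation}

(a) By \eqref{eq:idem} and \eqref{eq:pieces}, $e_0\equiv_k(a_N)^{N!}$,
independently of $s$ and $X$. If $j_i>N$, then
$(c_{j_i,s})^{s!}\equiv_ke_0$, and \eqref{eq:absorb} gives
$e_i\equiv_k(e_{i-1}e_0e_{i-1})^{s!}\equiv_ke_{i-1}$. So the steps with
$j_i>N$ do not change the $\equiv_k$-class. If $j_i\le N$, then
\[
  e_i\equiv_k\bigl(e_{i-1}\,(c_{j_i,N})^{N!}\,e_{i-1}\bigr)^{N!}.
\]
These remaining steps are those that define $E_N(Z)$, and they are taken
in the same order.

(b) The list for $Z'$ is an initial segment of the list for $Z$. Hence
$E_N(Z')$ is one of the words $e_h$ in the definition of $E_N(Z)$, and
\eqref{eq:absorb} applies.
\end{proof}

\subsection{The characterisation}

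\begin{prop}\label{prop:real}
Let $Y=X\oplus A\oplus B$ be 2-REA in $X$. There are $\omega$-words
$\alpha$ and $\beta$ such that $\alpha\equiv_{tt}\beta\equiv_{tt}X$ and
\[
 \FTh(\alpha)\equiv_{tt}\MTh(\alpha)\equiv_{tt}Y,\qquad
 \FTh(\beta)\equiv_{tt}X,\qquad \MTh(\beta)\equiv_{tt}Y.
\]
Indices of all reductions can be computed from indices of $A$ and $B$.
\end{prop}

\begin{proof}
Take the sets $G_s$ from Lemma~\ref{lem:approx} and consider
\[
   \gamma=E_0(G_0)\,E_1(G_1)\,E_2(G_2)\cdots.
\]
We call $E_s(G_s)$ \emph{block $s$}. Let $\alpha$ be the visible and
$\beta$ the hidden version of $\gamma$.

\medskip\noindent\emph{Claim 1: $\gamma\equiv_{tt}X$.}
Block $s$ is non-empty and is computed from $X\rest(s+1)$ by a total
algorithm, so $\gamma\le_{tt}X$. Conversely, from $X\rest s$ we compute
the position $p$ at which block $s$ starts. Its first piece is
$a_{s+1+X(s)}$, so $X(s)=0$ iff $\gamma(p+(s+1)!+1)=1$. This recursive
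procedure halts with every oracle.

\medskip\noindent\emph{Claim 2: $Y\le_{tt}\FTh(\alpha)$ and
$Y\le_{tt}\MTh(\beta)$.}
For $s\ge j$, block $s$ has a piece of colour $j$ iff $G_s\prec D_j$. So
the colours that recur form the set $J$ from Lemma~\ref{lem:cut}. This
set is m-reducible to $\FTh(\alpha)$ and to $\MTh(\beta)$.

\medskip\noindent\emph{Claim 3: $\MTh(\gamma)\le_{tt}Y$.}
Given a sentence of quantifier rank $k$, let $N=N(k)$, and let $u$ be the
product of the blocks $0,\dots,N-1$. We show
\begin{equation}\label{eq:type}
   \gamma\equiv_k u\;E_N(G_N^*)\;E_N(Y)^\omega.
\end{equation}
The word $E_N(Z)$ depends on finitely many bits of $Z$, and the sets
$G_s^*$ increase to $Y$. Hence $E_N(G_s^*)=E_N(Y)$ for all large $s$.
Using Lemma~\ref{lem:approx}(a), choose $N=s_0<s_1<s_2<\cdots$ such that
\begin{itemize}
\item $E_N(G^*_{s_i})=E_N(Y)$ for all $i\ge1$, and
\item for each $i$ there is $t$ with $s_i\le t<s_{i+1}$ and
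  $G_t=G^*_{s_i}$.
\end{itemize}
Every $t\ge s_i$ satisfies $G^*_{s_i}\subseteq G_t$ and thus
$G^*_{s_i}\preceq G_t$. By Lemma~\ref{lem:chain}, the product of the
blocks $s_i,\dots,s_{i+1}-1$ is therefore $\equiv_k$-equivalent to
$E_N(G^*_{s_i})$. This proves \eqref{eq:type}.

The numbers $s_i$ do not appear in \eqref{eq:type}. The three finite
words that do appear are, as functions of $k$, tt-computable in $Y$. For
$E_N(G_N^*)$ this is Lemma~\ref{lem:approx}(c). The claim follows from
Theorem~\ref{thm:known}(2).

\medskip\noindent\emph{Claim 4: $\FTh(\beta)\equiv_{tt}X$.}
In the hidden version, \eqref{eq:pieces} shows that all pieces in the
blocks $s\ge N$ are $\equiv^\FO_k$-equivalent to $a_N$. Hence
$\beta\equiv_k^\FO u(a_N)^\omega$, and $u$ is tt-computable in $X$.
Conversely, $X\le_{tt}\beta\le_m\FTh(\beta)$.

\medskip
Since $\FTh(\alpha)\le_m\MTh(\alpha)$, the four claims give the stated
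equivalences. Every step is uniform in the indices of $A$ and $B$.
\end{proof}

Lemma~\ref{lem:upper} and Proposition~\ref{prop:real} yield our main
result. Its last sentence uses that theories are recursively isomorphic
to their cylinders.

\begin{thm}\label{thm:main}
Let $L\in\{\FO,\MSO\}$ and $X,T\subseteq\N$. The following are
equivalent.
\begin{enumerate}
\item There is an $\omega$-word $\alpha$ with $\alpha\equiv_{tt}X$ and
  $\Th_L(\alpha)\equiv_{tt}T$.
\item The set $T$ is tt-equivalent to a set that is 2-REA in $X$.
\end{enumerate}
In particular, up to recursive isomorphism, the $L$-theories of recursive
$\omega$-words are exactly the cylinders $Y^{tt}$ of the 2-REA sets $Y$.
\end{thm}

\begin{rem}
The Turing degrees of these theories are thus exactly the 2-REA degrees.
If $A\oplus B$ is 2-REA and not recursive, then $A$ or $B$ is r.e.\ and
not recursive. So every undecidable theory of a recursive $\omega$-word
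computes a non-recursive r.e.\ set. In particular, no such theory has
minimal degree, although there are minimal degrees below $K$.
\end{rem}

Uniformity lets us transfer results on index sets.

\begin{cor}\label{cor:index}
For recursive $\omega$-words $\alpha$, given by indices,
\begin{enumerate}[label=(\alph*)]
\item ``$\MTh(\alpha)$ is decidable'' is $\Sigma_3$-complete,
\item ``$\MTh(\alpha)\le_TK$'' is $\Sigma_4$-complete, and
\item ``$\MTh(\alpha)\equiv_TK'$'' is $\Sigma_5$-complete.
\end{enumerate}
Hardness persists if a decision procedure for $\FTh(\alpha)$ is part of
the input.
\end{cor}

\begin{proof}
The set $\{e\mid W_e^X\le_TX\}$ is $\Sigma_3^X$-complete, and
$\{e\mid X\oplus W_e^X\equiv_TX'\}$ is $\Sigma_4^X$-complete (see
\cite{Soare}). Take the word $\beta$ from Proposition~\ref{prop:real}
for the 2-REA set $W_e\oplus\emptyset$ in (a), and for $K\oplus W_e^K$ in
(b) and (c). Since $\Sigma_n^K=\Sigma_{n+1}$, this proves hardness. The
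proposition also supplies a decision procedure for $\FTh(\beta)$.

For the upper bounds, note that being an index of a word is $\Pi_2$. Let
$A$ and $B$ be as in the proof of Lemma~\ref{lem:upper}. Property (a)
says that the r.e.\ set $A$ is recursive and that $B$ is then recursive
too. Given an index for deciding $A$, one computes an r.e.\ index of $B$,
so this is $\Sigma_3$. As $B$ is uniformly r.e.\ in $K$, property (b) is
equivalent to $B\le_TK$, which is $\Sigma_3^K$. Finally,
$\MTh(\alpha)\le_TK'$ holds uniformly, so (c) is equivalent to
$K'\le_T\MTh(\alpha)$, which is $\Sigma_3^{K'}$.
\end{proof}

Part (a) is the theorem of \cite{KLM}. The words used there also have
uniformly decidable $\FO$-theories.

\section{How far apart can the $\FO$-theory and the $\MSO$-theory be?}

In Proposition~\ref{prop:real}, the $\FO$-theory is either as simple as
the word or as complicated as the $\MSO$-theory. We now try to prescribe
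the two theories separately.

\subsection{Turing degrees}

We use that words containing every finite word are easy to decide. This
is well known (cf.\ \cite{Semenov,Compton}), and we include the short
proof of the uniform version that we need.

\begin{lem}\label{lem:rich}
Let $\Sigma$ be a finite set of non-empty finite words. Let
$v_0,v_1,\dots$ be a sequence in $\Sigma$ in which every finite sequence
over $\Sigma$ occurs as consecutive terms. With this sequence as oracle,
one can decide $uv_0v_1\cdots\models\varphi$, uniformly in $\Sigma$, the
finite word $u$, and the $\MSO$-sentence $\varphi$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:known}(2), we can compute a deterministic Muller
automaton over the alphabet $\Sigma$ that accepts a sequence iff its
product, preceded by $u$, satisfies $\varphi$. There is an input that,
from any state, leads into a terminal strongly connected component and
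visits all states of that component. It is built by treating the states
one after the other. This input occurs infinitely often in our sequence.
So the run enters a terminal component, and the states visited infinitely
often are exactly those of that component. It suffices to follow the run
until it enters one.
\end{proof}

\begin{thm}\label{thm:triples}
Let $\mathbf x$, $\mathbf a$, and $\mathbf b$ be Turing degrees. There is
an $\omega$-word $\alpha\in\mathbf x$ with $\FTh(\alpha)\in\mathbf a$ and
$\MTh(\alpha)\in\mathbf b$ if and only if $\mathbf a\le\mathbf b$ and
both $\mathbf a$ and $\mathbf b$ are 2-REA in $\mathbf x$.
\end{thm}

\begin{proof}
The conditions are necessary by Lemma~\ref{lem:upper}. Conversely, let
$X\in\mathbf x$, and let $Y\in\mathbf a$ and $\bar Y\in\mathbf b$ be
2-REA in $X$. Lemma~\ref{lem:approx} provides $h_s,\mu_s,G_s$ for $Y$ and
$\bar G_s$ for $\bar Y$. To synchronise the two approximations, let
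\[
   H_s=\bigcap_{h_s\le t\le s}\bar G_t.
\]
These sets have the following properties.
\begin{enumerate}[label=(\roman*)]
\item Infinitely many $s$ satisfy both $G_s\subseteq Y$ and
  $H_s\subseteq\bar Y$.
\item From $n\in Y$, the oracle $Y$ finds a stage from which on
  $n\in G_s$. From $n\in\bar Y$, the oracle $Y\oplus\bar Y$ finds a stage
  from which on $n\in H_s$.
\end{enumerate}
For (i), take an arbitrarily large $t$ with $\bar G_t\subseteq\bar Y$.
Then take $s\ge t$ with $h_s=\mu_t\le t$ and $G_s=G_t^*\subseteq Y$. It
follows that $H_s\subseteq\bar G_t\subseteq\bar Y$. For the first part of
(ii), search for $t$ with $n\in G_t^*$. For the second, search for $r$
with $n\in\bar G_r^*$ and for $t$ with $\mu_t\ge r$. Then every $s\ge t$
satisfies $h_s\ge r$ and hence $n\in H_s$.

Define the finite sets of pieces
\[
 \Sigma_s=\{a_{2s+1+X(s)}\}\cup\{a_{2n+1}\mid n<s,\ n\notin G_s\}
   \cup\{b_{2n+2,s}\mid n<s,\ n\notin H_s\}.
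\]
Block $s$ consists of $a_{2s+1+X(s)}$, followed by all sequences of
length $s$ over $\Sigma_s$ in some fixed effective order. Let $\alpha$ be
the product of these blocks. As in Claim~1 above, $\alpha\equiv_TX$.

By (i) and (ii), the colour $2n+1$ recurs iff $n\notin Y$, and the colour
$2n+2$ recurs iff $n\notin\bar Y$. All pieces of odd colour $j$ equal
$a_j$. Hence $Y\le_T\FTh(\alpha)$ and $\bar Y\le_T\MTh(\alpha)$.

Next we decide an $\MSO$-sentence of rank $k$ with the oracle
$Y\oplus\bar Y\equiv_T\bar Y$. Let $N=N(k)$. Determine which colours
$j<N$ recur. By (ii), find $s_0\ge N$ such that the other colours below
$N$ are absent from all blocks $s\ge s_0$. In these blocks, replace every
piece of colour at least $N$ by $a_N$, and every piece $b_{j,s}$ with
$j<N$ by $b_{j,N}$. By \eqref{eq:pieces}, this preserves the
$\equiv_k$-class of $\alpha$. From block $s_0$ on, the new word is an
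$X$-recursive sequence over a finite set $\Sigma$, which consists of
$a_N$ and one piece for each recurring colour below $N$. For $s\ge s_0$
as in (i), the replacement maps $\Sigma_s$ onto $\Sigma$. So every finite
sequence over $\Sigma$ occurs, and Lemma~\ref{lem:rich} decides the
sentence.

For an $\FO$-sentence of rank $k$ we proceed in the same way, except that
\emph{all} pieces $b_{j,s}$ with $s\ge s_0$ are replaced by $a_N$. By
\eqref{eq:pieces}, this preserves the $\equiv_k^\FO$-class. Now only the
odd colours matter for the choice of $s_0$ and $\Sigma$, so the oracle
$Y$ suffices.
\end{proof}

\subsection{Truth-table degrees}

Theorems~\ref{thm:main} and~\ref{thm:triples} suggest a common
strengthening: any two 2-REA sets $Y\le_{tt}\bar Y$ should be
tt-equivalent to the two theories of one recursive word.
Proposition~\ref{prop:real} confirms this when $Y$ is recursive or
$Y\equiv_{tt}\bar Y$. In general it is false, because the order of
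enumeration cannot be hidden for two sets at once.

\begin{thm}\label{thm:no-tt}
There are sets $B$ and $C$, both r.e.\ in $K$, such that no recursive
$\omega$-word $\alpha$ satisfies $\FTh(\alpha)\equiv_{tt}K\oplus B$ and
$\MTh(\alpha)\equiv_{tt}K\oplus B\oplus C$.
\end{thm}

\begin{proof}
For such a word there would be recursive functions $f$ and $g$, with
values in $\FO$ and $\MSO$ respectively, and tt-reductions $\Gamma$ and
$\Delta$ such that, for all $m$ and $n$,
\begin{equation}\label{eq:req}
\begin{aligned}
 m\in B&\iff\alpha\models f(m),&\qquad
      \FTh(\alpha)&=\Gamma(K\oplus B),\\
 n\in C&\iff\alpha\models g(n),&
      \MTh(\alpha)&=\Delta(K\oplus B\oplus C).
\end{aligned}
\end{equation}
We enumerate $B$ and $C$ with oracle $K$ by a finite injury argument.
There is one strategy for each tuple of indices for
$(\alpha,f,g,\Gamma,\Delta)$. It has to refute \eqref{eq:req} in case all
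five objects are total.

For a sentence $\psi$, let $\last(\psi)\in\N\cup\{\infty\}$ be the
supremum of the lengths of the non-empty finite prefixes of $\alpha$ that
are defined and satisfy $\psi$, with $\sup\emptyset=0$. For $p\in\N$, the
oracle $K$ decides $\last(\psi)=p$ and $\last(\psi)>p$.

A strategy works with two numbers $m$ and $n$. The \emph{prediction} of
$\Gamma$ or $\Delta$ about a sentence, for given values of $B(m)$ and
$C(n)$, is the answer of its truth table when all other values of $B$ and
$C$ are as at present. A number is \emph{fresh} if it exceeds all numbers
chosen so far and all numbers queried by truth tables computed so far.
The strategy runs as follows.

\medskip\noindent\emph{Step 1.}
Choose a fresh $n$. By Theorem~\ref{thm:known}(3), write $g(n)$ as a
Boolean combination of sentences $\Fin(\psi)$ with $\psi$ in a finite set
$Q$. Compute the truth tables of $\Delta$ for these sentences. Then
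choose a fresh $m$. Write $f(m)$ as a Boolean combination of
$\FO$-sentences $\Fin(\chi)$ with $\chi$ in a finite set $R$, and compute
the truth tables of $\Gamma$ for them. The predictions of $\Delta$ about
the sentences $\Fin(\psi)$ do not depend on $B(m)$, as $m$ is fresh.
Those of $\Gamma$ do not depend on $C(n)$.

\medskip\noindent\emph{Step 2.}
Look for $\psi\in Q$ such that $\Delta$ predicts $\Fin(\psi)$ to be false
for $C(n)=0$ and true for $C(n)=1$. If there is none, one of the
following cases applies.
\begin{itemize}
\item None of the predictions for $Q$ depends on $C(n)$. Together they
  determine a truth value of $g(n)$. Put $n$ into $C$ iff this value is
  false, and stop.
\item Some $\Fin(\psi)$ is predicted to be true for $C(n)=0$ and false
  for $C(n)=1$. Search for $p\in\N$ with $\last(\psi)=p$. If it is found,
  put $n$ into $C$ and stop.
\end{itemize}
In the first case, one of the two statements in the second line of
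\eqref{eq:req} fails. In the second case, $\Delta$ errs on $\Fin(\psi)$,
whether or not the search ends.

If $\psi$ was found, look for $\chi\in R$ such that $\Gamma$ predicts
$\Fin(\chi)$ to be false for $B(m)=0$ and true for $B(m)=1$. If there is
none, refute the first line of \eqref{eq:req} in the same way, using $m$
and $B$.

\medskip\noindent\emph{Step 3.}
Suppose that both $\psi$ and $\chi$ were found. Let $\theta$ be an
$\MSO$-sentence saying that some finite prefix satisfying $\chi$ is
longer than all finite prefixes satisfying $\psi$. Compute the prediction
of $\Delta$ about $\theta$ for $B(m)=C(n)=1$.
\begin{itemize}
\item If it is false, put $n$ into $C$. Search for $p\in\N$ with
  $\last(\psi)=p<\last(\chi)$. If it is found, put $m$ into $B$.
\item If it is true, put $m$ into $B$. Search for $p\in\N$ with
  $\last(\chi)=p<\last(\psi)$. If it is found, put $n$ into $C$.
\end{itemize}
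If the search ends, then $\Delta$ errs on $\theta$. Suppose that it never
ends in the first case. Then $B(m)=0$ and $C(n)=1$, so the predictions
assert $\last(\psi)<\infty$ and $\last(\chi)=\infty$. One of them is
wrong, since otherwise the search would end. The second case is
symmetric.

\medskip
The strategies are numbered and their computations are dovetailed. A
strategy \emph{acts} when it chooses a number, completes a computation or
search, or enumerates a number. At each stage, the least strategy that is
ready acts, and all greater ones are restarted. A run consists of
finitely many actions, so every strategy has a last run. Once a truth
table has been computed in that run, no other strategy changes a bit that
the table queries: smaller strategies no longer act, and greater ones use
fresh numbers. Hence the predictions for the final values of $B(m)$ and
$C(n)$ are the actual answers of $\Gamma$ and $\Delta$. If the five
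objects are total, the last run therefore refutes \eqref{eq:req}.
\end{proof}

We leave open exactly which pairs of tt-degrees occur.

\section{In which degrees is the theory of a bi-infinite word realised?}

Let $\xi$ be a recurrent non-periodic bi-infinite word. Jeandel and
Vanier \cite{JV} code bits by comparing successive occurrences of a
factor. Their method gives, in every degree above $\xi$, a word all of
whose factors belong to $F(\xi)$, see \cite{PV}. For minimal subshifts,
the degrees of the points are those that enumerate the language, see
\cite{McCarthy}. Without minimality, we must also make every factor of
$\xi$ appear, and the decoder has to recognise these insertions without
access to $F(\xi)$. We achieve this by announcing each factor in the code
before inserting it.

\begin{defi}
Let $z\in F(\xi)$ be non-empty. Suppose that $z$ occurs in $u\in F(\xi)$
at exactly three positions $0<p<q=|u|-|z|$. We call $u$ a
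\emph{$0$-extension} of $z$ if $u[0,p-1]$ is smaller than $u[p,q-1]$ in
the length-lexicographic order, and a \emph{$1$-extension} if it is
greater.
\end{defi}

\begin{lem}\label{lem:ext}
Every non-empty $z\in F(\xi)$ has a $0$-extension and a $1$-extension.
\end{lem}

\begin{proof}
Let $(p_i)_{i\in\Z}$ list the starting positions of $z$ in $\xi$ in
increasing order, and let $r_i=\xi[p_i,p_{i+1}-1]$. The factor $r_iz$
contains $z$ exactly twice, as a prefix and as a suffix. So each of its
occurrences starts at some $p_j$ with $r_j=r_i$. By recurrence, each
value of the sequence $(r_i)$ is taken at arbitrarily large indices. The
sequence is not constant, as $\xi$ is not periodic. Hence $r_i<r_{i+1}$
for some $i$, and $r_i>r_{i+1}$ for some other $i$. The corresponding
factors $r_ir_{i+1}z$ are the required extensions.
\end{proof}

\begin{thm}\label{thm:spectrum}
Let $\xi$ be a recurrent non-periodic bi-infinite word and let
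$Z\subseteq\N$. There is a bi-infinite word $\zeta\equiv_TZ$ with
$\MTh(\zeta)=\MTh(\xi)$ if and only if $F(\xi)$ is r.e.\ in $Z$.
\end{thm}

\begin{proof}
If $\zeta$ exists, then $F(\xi)=F(\zeta)$, and this set is r.e.\ in
$\zeta$.

Conversely, let $w_0,w_1,\dots$ be a $Z$-recursive enumeration of the
non-empty factors of $\xi$. We build a growing word $z\in F(\xi)$ on an
interval of $\Z$, starting with the letter $1$ at position $0$. To
\emph{transmit} a bit $b$ means to extend $z$ on the right to a
$b$-extension of $z$. With $w_s=x_1\cdots x_r$, round $s$ consists of the
following steps.
\begin{enumerate}
\item Transmit, one after the other, the bits
  $Z(s),x_1,1,x_2,1,\dots,x_{r-1},1,x_r,0$.
\item Extend $z$ to a word $zvw_s\in F(\xi)$ such that $w_s$ occurs only
  once in $vw_s$.
\item Extend $z$ to a word $w_svz\in F(\xi)$ such that $w_s$ occurs only
  once in $w_sv$.
\end{enumerate}
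Step (1) is possible by Lemma~\ref{lem:ext}, and steps (2) and (3) are
possible by recurrence. In each case we take the first suitable word in
the enumeration. The limit is a bi-infinite word $\zeta\le_TZ$ with
$F(\zeta)\subseteq F(\xi)$. Every factor of $\xi$ is a factor of
infinitely many words $w_s$, so it occurs in $\zeta$ arbitrarily far in
both directions. Thus $\zeta$ is recurrent and $F(\zeta)=F(\xi)$. By
Theorem~\ref{thm:known}(4), $\MTh(\zeta)=\MTh(\xi)$.

It remains to retrace the construction with the oracle $\zeta$ alone.
Suppose that we know the current word $z$ and its position. In a
transmission, the next two occurrences of $z$ in $\zeta$ determine the
extension and the transmitted bit. So we recover $Z(s)$ and then $w_s$,
whose end is marked by the final $0$. The result of step (2) ends with
the first occurrence of $w_s$ lying entirely to the right of $z$, and the
result of step (3) is found symmetrically. Hence $Z\le_T\zeta$.
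\end{proof}

Theorem~\ref{thm:spectrum} concerns the word $\zeta$ as a whole. The
statement in \cite[Theorem~5.8]{KLM} also addresses its two halves, each
joined with an enumeration of the factors. We do not know whether both
halves can always be given the degree of $Z$ without this join.

\end{document}
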